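\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title[Christoffel function asymptotics]{\bf Strong asymptotics for planar Christoffel functions by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom and Levenberg proved that, for a compact planar set with an admissible weight and a Bernstein-Markov measure, the probability measures defined by the Christoffel functions converge to the weighted equilibrium measure. We give a short proof in the same generality. Lagrange interpolation and a dimension count bound the mass of a disk by the proportion of Fekete points in a slightly larger disk, up to a small error. This forces the two distributions to have the same limit.
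\end{abstract}

\maketitle

\section{\bf Introduction.}

Let $q_0,q_1,\dots$ be the Legendre polynomials, normalized in $L^2([-1,1],dx)$. The probability measures $\frac1{n+1}\sum_{j=0}^n q_j(x)^2dx$ tend to the arcsine distribution, which is also the limiting distribution of the Fekete points of $[-1,1]$. Now replace the interval by a compact set $E\subset\CC$ with an admissible weight $w$, and replace $dx$ by a measure $\mu$ satisfying a weighted Bernstein-Markov inequality. With $q_0,\dots,q_n$ orthonormal for the varying measure $w^{2n}d\mu$, put $K_n:=\sum_{j=0}^n|q_j|^2$. The main theorem of Bloom and Levenberg \cite{BL} states that
\begin{equation}\label{main}
d\mu_n:=\frac1{n+1}K_n\,w^{2n}d\mu\ \to\ d\mu^w_{eq}\quad\hbox{weak-*},
\end{equation}
where $\mu^w_{eq}$ is the weighted equilibrium measure. They call this {\it strong asymptotics of Christoffel functions with varying weights}.

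On the real line, results of this type are due to Totik \cite{To1,To2} and, for random matrices, to Johansson \cite{Jo}. Simon \cite{Si} found a short finite-rank argument for the line and the circle. In the plane it controls only the holomorphic moments of $\mu_n$, and these do not determine a measure. The proof of (\ref{main}) in \cite{BL} views $\mu_n$ as a marginal of a measure on $E^{n+1}$. It computes the free energy of that measure by passing to $\CC^2$, deduces a large deviation estimate, and then uses the equidistribution of all asymptotically Fekete arrays. The passage to $\CC^2$ can be avoided by iterating the Bernstein-Markov inequality \cite{BLPW}, which gives the shortest earlier route known to us. For continuous weights, Berman, Boucksom and Witt Nystr\"om \cite{BBW} gave a second proof, valid on complex manifolds. It also starts from the free energy, and differentiates its limit with respect to the weight.

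The proof below needs no free energy, large deviations or variation of the weight. It compares $\mu_n$ directly with one set of Fekete points. Suppose that a polynomial of degree at most $n$ vanishes at the Fekete points in a disk, and has $m\approx\epsilon n$ further zeros at the center. By Lagrange interpolation it is exponentially small on any smaller concentric disk. So the mass of $(n+1)\mu_n$ on the smaller disk is essentially at most the number of zeros that were prescribed. This is Proposition \ref{count}, and (\ref{main}) follows from it because both distributions have total mass one.

Bounding a density by counting dimensions is an idea of Landau \cite{La}; see also Ramanathan and Steger \cite{RS}. Landau's method was applied to Fekete points by Marzo, Ameur, Lev and Ortega-Cerd\`a \cite{MO,AO,LO}, and this is the closest earlier work. From it we borrow the use of the Lagrange basis at Fekete points, and the idea of spending a fraction $\epsilon$ of the degree on localization. Those papers concern smooth settings and rely on estimates for the reproducing kernel. Our contribution is the observation that division by $(z-a)^m$ can replace such estimates. Its exponential gain absorbs the Bernstein-Markov constant, so no regularity of $E$ or $w$ is needed.

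Section 2 contains the statements. The only result we take from potential theory for Theorems 2.1 and 2.2 is the existence and uniqueness of $\mu^w_{eq}$. Section 3 gives the known short proofs of the classical theorem on Fekete points and of the free energy formula (Theorem 2.1). Section 4 contains the new proof of (\ref{main}) (Theorem 2.2), which does not use Theorem 2.1. Section 5 recovers the corollary of \cite{BL} on the real line.

\section{\bf Main results.}

Let $E\subset\CC$ be compact and let $w:E\to[0,\infty)$ be {\it admissible}: $w$ is upper semicontinuous and $\{w>0\}$ is nonpolar. The kernel
$$k(z,t):=-\log\bigl(|z-t|\,w(z)w(t)\bigr)$$
is lower semicontinuous and bounded below on $E\times E$. By \cite[Theorem I.1.3]{ST}, the energy $I^w(\tau):=\iint k\,d\tau\,d\tau$ has a finite minimum $V$ over the probability measures on $E$, attained by exactly one measure $\mu^w_{eq}$. The weighted transfinite diameter is $\delta^w(E):=e^{-V}$. Proposition \ref{fekete} shows that this agrees with its definition by Vandermonde determinants.

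Write $\PP_n$ for the polynomials of degree at most $n$, where $n\ge1$, and $\|\cdot\|_E$ for the supremum norm on $E$. Let $\mu$ be a finite positive Borel measure on $E$. The triple $(E,w,\mu)$ satisfies a {\it weighted Bernstein-Markov inequality} if there are constants $M_n$ with $M_n^{1/n}\to1$ such that
\begin{equation}\label{bm}
\|w^np\|_E\le M_n\|w^np\|_{L^2(\mu)},\qquad p\in\PP_n.
\end{equation}
Equivalently, for every $\epsilon>0$ the inequality holds with constants $M(\epsilon)(1+\epsilon)^n$. Since $\{w>0\}$ is infinite, (\ref{bm}) makes $\PP_n$ an $(n+1)$-dimensional subspace of $L^2(w^{2n}\mu)$. For an orthonormal basis $q_0,\dots,q_n$ of this subspace, set
$$K_n:=\sum_{j=0}^n|q_j|^2,\qquad d\mu_n:=\frac1{n+1}K_n\,w^{2n}d\mu.$$
Two orthonormal bases differ by a unitary matrix, so $K_n$ and the probability measure $\mu_n$ do not depend on the choice. Finally, put $VDM(\lambda_0,\dots,\lambda_n):=\prod_{i<j}(\lambda_j-\lambda_i)$ and
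$$W_n(\lambda_0,\dots,\lambda_n):=|VDM(\lambda_0,\dots,\lambda_n)|^2\prod_{j=0}^nw(\lambda_j)^{2n},\qquad Z_n:=\int_{E^{n+1}}W_n\,d\mu^{\otimes(n+1)}.$$

The following three statements are those of \cite{BL}, with the same numbering.

\begin{theorem}\label{free}
If $(E,w,\mu)$ satisfies a weighted Bernstein-Markov inequality, then $Z_n^{1/n^2}\to\delta^w(E)$.
\end{theorem}

\begin{theorem}\label{strong}
If $(E,w,\mu)$ satisfies a weighted Bernstein-Markov inequality, then $\mu_n\to\mu^w_{eq}$ weak-*.
\end{theorem}

\begin{corollary}\label{line}
Let $w=e^{-Q}$ on $\RR$, where $Q\ge0$ is a polynomial of positive even degree. Then ${\mathcal Z}_n:=\int_{\RR^{n+1}}W_n\,d\lambda_0\cdots d\lambda_n$ satisfies ${\mathcal Z}_n^{1/n^2}\to\delta^w(\RR)$.
\end{corollary}

\noindent{\bf Remark 2.1}. In \cite{BL} the measure $\mu_n$ is written as $Z_n^{-1}R_1^{(n)}w^{2n}d\mu$, where
$$R_1^{(n)}(z):=\int_{E^n}|VDM(\lambda_0,\dots,\lambda_{n-1},z)|^2\prod_{j=0}^{n-1}w(\lambda_j)^{2n}d\mu(\lambda_j).$$
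This is the same measure, by a standard computation. We have $VDM=c\det[q_i(\lambda_j)]$ for a constant $c\neq0$. Expand the determinant and its conjugate over permutations, and integrate in $\lambda_0,\dots,\lambda_{n-1}$. By orthonormality only pairs of equal permutations contribute. Thus $R_1^{(n)}=|c|^2n!\,K_n$, and one more integration gives $Z_n=|c|^2(n+1)!$. The identity serves only to match the notation.

\section{\bf Proof of Theorem 2.1.}

The function $W_n$ is upper semicontinuous, so it attains its maximum on $E^{n+1}$. For each $n$ fix a maximizer $(x_0,\dots,x_n)$, a set of {\it weighted Fekete points}, and put
$$\tau_n:=\frac1{n+1}\sum_{j=0}^n\delta_{x_j}.$$
The next proposition is classical \cite[Section III.1]{ST}. We include the usual proof.

\begin{proposition}\label{fekete}
We have $\max W_n>0$, $(\max W_n)^{1/n^2}\to\delta^w(E)$, and $\tau_n\to\mu^w_{eq}$ weak-*.
\end{proposition}

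\begin{proof}
Since $-\log W_n=\sum_{i\ne j}k(\lambda_i,\lambda_j)$, the number $S_n:=-\log\max W_n$ is the minimum of this sum. Averaging the sum against $(\mu^w_{eq})^{\otimes(n+1)}$ gives $S_n\le n(n+1)V<\infty$. For continuous $h\le k$,
$$\iint h\,d\tau_n\,d\tau_n\le\frac{S_n}{(n+1)^2}+\frac{\max h}{n+1}.$$
Suppose that $\tau_n\to\tau$ along a subsequence. Pass to the limit along it, and then let $h$ increase to $k$. This gives
$$V\le I^w(\tau)\le\liminf S_n/n^2\le\limsup S_n/n^2\le V.$$
Hence $\tau=\mu^w_{eq}$ and $S_n/n^2\to V$ along the subsequence. Weak-* compactness gives both limits for the full sequence.
\end{proof}

We deduce Theorem \ref{free} as in \cite[Section 2]{BLPW}. In each variable separately, $W_n$ has the form $|w^np|^2$ with $p\in\PP_n$. Applying (\ref{bm}) once in each variable gives the first of the inequalities
$$M_n^{-2(n+1)}\max W_n\le Z_n\le\mu(E)^{n+1}\max W_n,$$
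and the second is immediate. Take $n^2$-th roots and use Proposition \ref{fekete}. \hfill$\Box$

\section{\bf Proof of Theorem 2.2.}

Since $\max W_n>0$, the Fekete points are distinct and $w(x_j)>0$. Let $\ell_j(z):=\prod_{i\ne j}(z-x_i)/(x_j-x_i)$. Moving $x_j$ to a point $z\in E$ cannot increase $W_n$, which says that $|\ell_j(z)|w(z)^n\le w(x_j)^n$. The Lagrange formula $q=\sum_jq(x_j)\ell_j$ therefore gives
\begin{equation}\label{lagrange}
|q(z)|w(z)^n\le\sum_{j=0}^n|q(x_j)|w(x_j)^n,\qquad q\in\PP_n,\ z\in E.
\end{equation}
Write $B(a,r)$ and $\overline B(a,r)$ for the open and closed disks with center $a$ and radius $r$.

\begin{proposition}\label{count}
For $a\in\CC$, $0<r<R$ and integers $m,n\ge1$,
$$\mu_n(B(a,r))\le\tau_n(\overline B(a,R))+\frac m{n+1}+\mu(E)(n+1)^2M_n^2\Bigl(\frac rR\Bigr)^{2m}.$$
\end{proposition}

\begin{proof}
Let $s$ be the number of Fekete points in $\overline B(a,R)$. Let $H$ consist of all $p\in\PP_n$ of the form $p=(z-a)^mq$, where $q$ is a polynomial vanishing at these $s$ points. Then $H$ is a subspace of $\PP_n$ of codimension at most $s+m$.

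Take such a $p$ with $\|w^np\|_{L^2(\mu)}=1$. At every Fekete point $|q(x_j)|\le R^{-m}|p(x_j)|$, because either $q(x_j)=0$ or $|x_j-a|>R$. So for $z\in E\cap B(a,r)$, (\ref{lagrange}) and (\ref{bm}) give
\begin{equation}\label{small}
|p(z)|w(z)^n\le r^m\sum_{j=0}^n|q(x_j)|w(x_j)^n\le(n+1)M_n\Bigl(\frac rR\Bigr)^m.
\end{equation}

Now extend an orthonormal basis of $H$ to an orthonormal basis $q_0,\dots,q_n$ of $\PP_n$, and consider
$$(n+1)\,\mu_n(B(a,r))=\sum_{j=0}^n\int_{E\cap B(a,r)}|q_j|^2w^{2n}d\mu.$$
At most $s+m$ of the $q_j$ lie outside $H$, and each contributes at most $1$. By (\ref{small}), each of the others contributes at most $\mu(E)(n+1)^2M_n^2(r/R)^{2m}$. Divide by $n+1$.
\end{proof}

To prove Theorem \ref{strong}, it suffices by compactness to show that every weak-* limit point $\beta$ of $\{\mu_n\}$ equals $\mu^w_{eq}$. Take $m=\lceil\epsilon n\rceil$ in Proposition \ref{count}, with $\epsilon>0$ fixed. The last term tends to $0$, because $M_n^{1/n}\to1$. The smaller disk is open, the larger one is closed, and $\tau_n\to\mu^w_{eq}$, so in the limit
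$$\beta(B(a,r))\le\mu^w_{eq}(\overline B(a,R))+\epsilon.$$
Letting $\epsilon\downarrow0$ and $R\downarrow r$, we obtain
\begin{equation}\label{disks}
\beta(B(a,r))\le\mu^w_{eq}(\overline B(a,r)),\qquad a\in\CC,\ r>0.
\end{equation}
By Fubini's theorem, both sides of (\ref{disks}) have integral $\pi r^2$ with respect to area measure in $a$. So for each $r$ they are equal for almost every $a$. Integrate this equality against $\phi(a)/(\pi r^2)$, where $\phi\in C_c(\CC)$. The result is $\int\phi_r\,d\beta=\int\phi_r\,d\mu^w_{eq}$, where $\phi_r(z)$ is the mean of $\phi$ over $B(z,r)$. Since $\phi_r\to\phi$ uniformly as $r\to0$, we conclude that $\beta=\mu^w_{eq}$. \hfill$\Box$

\medskip
\noindent{\bf Remark 4.1}. The comparison also works in $\CC^d$. Assume that $\{w>0\}$ is nonpluripolar and that (\ref{bm}) holds. Define $\mu_n$ and $\tau_n$ with $N_n:=\dim\PP_n$ in place of $n+1$, using the multivariate Vandermonde determinant. Then (\ref{lagrange}) holds by Cramer's rule. For a nonzero complex linear form $f$, let $H$ consist of the products $(f-a)^mq$, where $q\in\PP_{n-m}$ vanishes at the $s$ Fekete points with $|f(x_j)-a|\le R$. For $m=\lceil\epsilon n\rceil$ and $\epsilon<1$, its codimension is at most
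$$s+N_n-N_{n-m}\le s+(d\epsilon+o(1))N_n.$$
The argument above shows that $f_*\beta=f_*\tau$ whenever $\mu_n\to\beta$ and $\tau_n\to\tau$ along a common subsequence. As $f$ is arbitrary, $\beta$ and $\tau$ have the same Fourier transform. Hence $\mu_n-\tau_n\to0$ weak-*. For $d>1$ the identification of the limit is the work of \cite{BBW}, which we do not reprove.

\section{\bf Proof of Corollary 2.1.}

Here $-\log\delta^w(\RR)$ is the minimum of $I^w$ over probability measures on $\RR$, and the minimizer has compact support \cite[Theorems I.1.3 and III.1.3]{ST}. Put $c:=\min_{[-1,1]}w$. Choose $T\ge4$ so large that $J:=[-T,T]$ contains this support and $2x^2w(x)\le c$ for $|x|\ge T$. Then $\delta^w(J)=\delta^w(\RR)$.

On any compact interval $L$, expansion in Legendre polynomials and the Cauchy-Schwarz inequality give
\begin{equation}\label{legendre}
\|p\|_L^2\le\frac{(n+1)^2}{|L|}\int_L|p|^2dx,\qquad p\in\PP_n.
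\end{equation}
Cut $J$ into finitely many intervals on which $Q$ oscillates by at most $\epsilon$, and apply (\ref{legendre}) on each. This shows that $(J,w,dx)$ satisfies a weighted Bernstein-Markov inequality.

Next we use Bernstein's bound $|p(x)|\le(2|x|)^n\|p\|_{[-1,1]}$ for $|x|\ge1$. Together with (\ref{legendre}) and the choice of $T$, it yields
$$\int_{\RR\setminus J}|p|^2w^{2n}dx\le\frac{(n+1)^2}2\int_{|x|>T}\frac{dx}{x^{2n}}\int_{-1}^1|p|^2w^{2n}dx\le\int_J|p|^2w^{2n}dx.$$
Let $Z_n$ be the integral associated with $(J,w,dx)$. The last estimate, used in each variable of $W_n$, gives $Z_n\le{\mathcal Z}_n\le2^{n+1}Z_n$. The corollary now follows from Theorem \ref{free}. \hfill$\Box$

\end{document}
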